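\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[Heat kernel with arbitrary potential]
{Heat kernel on smooth metric measure spaces\\ with arbitrary potential and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K08; Secondary 53C21, 58J35, 58J50.}
\keywords{smooth metric measure space, Bakry-\'Emery Ricci curvature,
heat kernel, Harnack inequality, Liouville theorem, eigenvalue.}

\begin{abstract}
We prove two-sided Gaussian bounds of Li-Yau type for the $f$-heat
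kernel on complete smooth metric measure spaces $(M^n,g,e^{-f}dv)$
with Bakry-\'Emery Ricci curvature bounded below. Nothing is assumed
about $f$, and the constants depend only on $n$. The estimate has the
classical form once each point is replaced by the center to which the
heat flow carries it. As applications, again for arbitrary $f$, we
give a necessary and sufficient condition for the $L^1_f$-Liouville
theorem and for uniqueness of $L^1_f$ or nonnegative solutions of the
$f$-heat equation. We also give matching upper and lower bounds for
every eigenvalue of the $f$-Laplacian in terms of volumes of balls.
\end{abstract}
\maketitle

\section{Introduction}

On a complete manifold with nonnegative Ricci curvature, the heat
kernel is determined up to constants by distances and volumes of
balls. This is the theorem of Li and Yau \cite{LY}. Grigor'yan
\cite{Gr1} and Saloff-Coste \cite{SC} showed that such two-sided
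bounds are equivalent to volume doubling together with the Poincar\'e
inequality. In this paper we find the form that the Li-Yau estimate
takes under a lower bound on the Bakry-\'Emery Ricci curvature alone,
where volume doubling fails.

Let $(M,g)$ be a complete connected $n$-dimensional Riemannian
manifold without boundary, let $f\in C^\infty(M)$, and put
$d\mu=e^{-f}dv$. The Bakry-\'Emery Ricci curvature and the
$f$-Laplacian of the smooth metric measure space $(M,g,e^{-f}dv)$ are
\[
\Ric_f=\Ric+\nabla^2f,\qquad \Delta_f=\Delta-\nabla f\cdot\nabla .
\]
We write $H(x,y,t)$ for the minimal heat kernel of $\Delta_f$ with
respect to $\mu$, $P_t$ for the heat semigroup, and
$V_x(r)=\mu(B_x(r))$. All $L^p$-norms refer to $\mu$. The condition
$\Ric_f\geq0$ holds on every steady or shrinking gradient Ricci
soliton, and on $\mathbb R^n$ with any convex $f$.

For the $m$-Bakry-\'Emery curvature with $m<\infty$, the Li-Yau theory
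was extended by X.-D. Li \cite{XDL}. For $\Ric_f$, the comparison
theorems of Wei and Wylie \cite{WeWy} involve $\sup|f|$ or
$\sup|\nabla f|$. J.-Y. Wu and P. Wu \cite{WW1,WW2} combined them with
Moser iteration. They obtained a Harnack inequality, Gaussian bounds,
an $L^1_f$-Liouville theorem and eigenvalue estimates, all of which
depend on the size of $f$. In another direction, the dimension-free
Harnack inequalities of F.-Y. Wang \cite{Wa1,Wa2} give estimates that
do not involve $\sup|f|$: upper bounds in terms of $V_x(\sqrt t)$
\cite{GW}, and a lower bound when $\mu$ is finite \cite{Wa2}. These
bounds do not match. For the Ricci flow, Bamler \cite{Ba} proved
Gaussian upper bounds around a moving point, in terms of the Nash
entropy. See \cite{LW,WaWa} for Ricci shrinkers.

The classical form of the estimate cannot survive for general $f$. For
$f=x^2/2$ on $\mathbb R$, the product $H(x,x,t)V_x(\sqrt t)$ tends to
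zero as $x\to\infty$, because the drift carries the heat away from
$x$. We show that this is the only thing that has to be corrected.

Assume $\Ric_f\geq-K$ with $K\geq0$, and let $Kt\leq1$. (There is no
restriction on $t>0$ when $K=0$.) Following Bamler, we call $x_t\in M$
a \emph{center} of $(x,t)$ if
\begin{equation}\label{center}
\int_M d^2(x_t,y)H(x,y,t)\,d\mu(y)\leq 20nt .
\end{equation}
Centers exist for every $f$ (Lemma \ref{variance}), and any two of them
are within $9\sqrt{nt}$ of each other. We fix an arbitrary choice and
set
\[
\cB(x,t)=B_{x_t}(7\sqrt{nt}),\qquad \cV(x,t)=\mu(\cB(x,t)).
\]
Our main result is the following.

\begin{theorem}\label{Main}
Let $(M,g,e^{-f}dv)$ be an $n$-dimensional complete smooth metric
measure space with $\Ric_f\geq-K$, where $K\geq0$. Let $t>0$ with
$Kt\leq1$, let $0<\epsilon\leq1$, and put $s=\epsilon t/600$. Then for
all $x,y\in M$,
\begin{equation}\label{twosided}
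\begin{split}
&\frac{e^{345n}}{\cV(x,s)^{1/2}\,\cV(y,s)^{1/2}}
\exp\left(-\frac{d^2(x_s,y_s)}{(4+\epsilon)t}\right)\\
&\hspace{3.5cm}\geq H(x,y,t)\geq
\frac{e^{-221n}}{\cV(x,t)}\exp\left(-\frac{4d^2(x_s,y_s)}{t}\right).
\end{split}
\end{equation}
\end{theorem}

If $f$ is constant and $K=0$, we may take $x_t=x$, and
\eqref{twosided} is the Li-Yau estimate up to the values of the
constants. If $\Ric\geq0$ and $f$ is convex, we may take for $x_t$ the
flow line of $-\nabla f$ starting at $x$ (Proposition \ref{convex}).
So \eqref{twosided} is explicit for every smooth positive log-concave
density on $\mathbb R^n$. The theorem also applies, for all times, to
all steady and shrinking solitons, with no curvature bound or
noncollapsing assumption.

The two volumes in \eqref{twosided} are taken at different times. This
cannot be avoided, and on the diagonal we find the best times.

\begin{theorem}\label{Diag}
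Assume $\Ric_f\geq0$. For all $x\in M$, $t>0$ and $0<\epsilon<1/4$,
\begin{equation}\label{diag}
\frac{e^{-109n/\epsilon}}{\cV(x,(\frac12+\epsilon)t)}\leq H(x,x,t)\leq
\frac{e^{37n/\epsilon}}{\cV(x,(\frac14-\epsilon)t)} .
\end{equation}
Whatever constants are used in the numerators, $\frac14$ cannot be
increased and $\frac12$ cannot be decreased.
\end{theorem}

The two extremal examples are the steady and the shrinking Gaussian
solitons. Integrating \eqref{diag}, we see that a space with
$\Ric_f\geq0$ has a positive $f$-Green's function if and only if
$\int_1^\infty\cV(x,t)^{-1}dt<\infty$.

\begin{remark}
We have no closed formula for $x_t$ in general. Theorem \ref{Main}
reduces pointwise bounds on $H$ to the second moment bound
\eqref{center}, which can be checked with a single supersolution.
Proposition \ref{move} bounds $d(x,x_t)$ in terms of volumes.
\end{remark}

The upper bound rests on a Harnack inequality that follows the drift.
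Put
\[
a(t)=\frac{e^{2Kt}-1}{2K},\qquad b(t)=\frac{1-e^{-2Kt}}{2K},
\]
with $a(t)=b(t)=t$ when $K=0$.

\begin{theorem}\label{Harnack}
Assume $\Ric_f\geq-K$. Let $0<s<t$ with $Kt\leq1$, and let $q>1$
satisfy
\[
\eta:=\frac{a(s)}{(q-1)\,b(t-s)}<1 .
\]
Then for every bounded measurable $u\geq0$, every $x\in M$ and every
$y\in\cB(x,s)$,
\begin{align}
P_tu(x)&\leq e^{74n/(1-\eta)}\big(P_{t-s}(u^q)(y)\big)^{1/q},\label{H1}\\
P_{t-s}u(y)&\leq e^{36n}\big(P_t(u^q)(x)\big)^{1/q}.\label{H2}
\end{align}
\end{theorem}

We turn to applications. P. Li \cite{Li} proved that nonnegative $L^1$
subharmonic functions are constant when the Ricci curvature is bounded
below. In the weighted case this holds if $f$ grows at most linearly
\cite{WW2}, or at most quadratically when $K=0$, and it can fail for
faster growth \cite{WW1}. We show that it fails exactly when heat can
come in from infinity in finite time. Subsolutions below are
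continuous and are understood in the sense of distributions.

\begin{theorem}\label{Liouville}
Let $(M,g,e^{-f}dv)$ be complete and noncompact with $\Ric_f\geq-K$.
The following are equivalent.
\begin{enumerate}
\item For some, or equivalently every, $t>0$ with $Kt\leq1$, we have
$x_t\to\infty$ as $x\to\infty$.
\item The semigroup is Feller: every $P_t$ preserves the space
$C_0(M)$ of continuous functions vanishing at infinity.
\item Every nonnegative $L^1_f$-integrable $f$-subharmonic function is
constant.
\item Every nonnegative subsolution $u\in L^1(M\times(0,T))$ of the
$f$-heat equation with $\|u(\cdot,t)\|_1\to0$ as $t\to0$ is zero.
\item Every nonnegative solution of the $f$-heat equation on
$M\times(0,T)$ with $u(\cdot,t)\to0$ in $L^1_{\rm loc}$ as $t\to0$ is
zero.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{LiouCor}
Under the assumptions of Theorem \ref{Liouville}, these conditions
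hold if $V_x(1)\geq\exp(-c(1+d^2(o,x)))$ for some $o\in M$, some $c>0$
and all $x$. If $\Ric\geq0$ and $f$ is convex, they hold if and only
if the vector field $\nabla f$ is complete.
\end{corollary}

The second application concerns the spectrum. Let
$\lambda_0\leq\lambda_1\leq\cdots$ be the min-max values of
$-\Delta_f$. They are the eigenvalues below the essential spectrum,
followed by its bottom if there are finitely many. For closed
manifolds with constant $f$, the work of Cheng \cite{Ch}, Buser
\cite{Bu} and Li-Yau \cite{LY} relates $\lambda_k$ to packings by
$k+1$ balls. For general $f$, the lower bounds of \cite{WW2} depend on
$\max|f|$. For probability measures with $\Ric_f\geq0$, E. Milman
\cite{Mi} determined $\lambda_1$ up to a constant in terms of
concentration.

We show that the packing description holds for all $k$ and all $f$,
provided that only doubling balls are counted. Let $D=e^{2000n}$ and
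\begin{gather*}
G_r=\{x\in M:\ V_x(2r)\leq D\,V_x(r)\},\\
\rho_k=\sup\{r>0:\ G_r\text{ contains $k+1$ points at mutual distances}\geq4r\}.
\end{gather*}

\begin{theorem}\label{Eigen}
Let $(M^n,g,e^{-f}dv)$ be complete, compact or not, with
$\Ric_f\geq-K$. There is an absolute constant $C$ such that for all
$k\geq0$,
\[
e^{-Cn}\rho_k^{-2}-K\leq\lambda_k\leq e^{Cn}\rho_k^{-2}.
\]
The spectrum of $\Delta_f$ is discrete if and only if $G_r$ is bounded
for every $r>0$.
\end{theorem}

Let $h_k$ be the infimum of $\max_i\mathrm{Per}_f(A_i)/\mu(A_i)$ over
all $k+1$ disjoint sets of finite positive measure, where
$\mathrm{Per}_f$ is the weighted perimeter. The higher order Cheeger
inequalities of Lee, Oveis Gharan and Trevisan \cite{LOT} and Miclo
\cite{Mic} have constants that grow with $k$. In our setting the
constant can be taken independent of both $k$ and $f$.

\begin{corollary}\label{Cheeger}
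Under the assumptions of Theorem \ref{Eigen},
$h_k\leq e^{Cn}\sqrt{\lambda_k+K}$ for all $k$, with $C$ absolute.
\end{corollary}

The proofs use neither volume comparison nor Moser iteration. They
combine two ideas due to others. One is Bamler's estimate for the
Laplacian of the distance function in both variables at once
\cite{Ba}. In the weighted setting its two drift terms add up to an
integral of $\nabla^2f$, so it needs no bound on $f$. The other is
Wang's Harnack inequality, which we apply at the center instead of at
the initial point. The Gaussian factor is obtained by Davies's method
\cite{Da}. We have not tried to optimize the numerical constants.

Section \ref{sec2} contains the comparison theorem and the basic
properties of centers. Theorem \ref{Harnack} is proved in Section
\ref{sec3}, and Theorems \ref{Main} and \ref{Diag} in Section
\ref{sec4}. The Liouville and uniqueness theorems are treated in
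Section \ref{sec5}, and the eigenvalues in Section \ref{sec6}.

\section{Comparison and concentration inequalities}\label{sec2}

From now on $\Ric_f\geq-K$. Then $M$ is stochastically complete, so
\[
d\nu_{x,t}=H(x,\cdot,t)\,d\mu
\]
is a probability measure. We will often use that
\begin{equation}\label{ab}
t/3\leq b(t)\leq t\leq a(t)\leq4t\qquad\text{when }Kt\leq1 .
\end{equation}
We first recall some known inequalities; see \cite[Section 2.3]{Wa3}
and \cite[Chapters 3 and 5]{BGL}. Inequalities \eqref{wang} and
\eqref{logwang} are due to Wang \cite{Wa1,Wa2}.

\begin{lemma}\label{known}
Let $t>0$, $q>1$ and $x,y\in M$. For bounded measurable $u\geq0$,
\begin{equation}\label{wang}
P_tu(x)\leq\big(P_t(u^q)(y)\big)^{1/q}
\exp\left(\frac{d^2(x,y)}{4(q-1)b(t)}\right).
\end{equation}
If also $\inf u>0$, then
\begin{equation}\label{logwang}
P_t(\log u)(x)\leq\log P_tu(y)+\frac{d^2(x,y)}{4b(t)} .
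\end{equation}
For $u\in C_c^\infty(M)$, and for $\varphi\in C^\infty_c(M)$ with
$0\leq\varphi\leq1$ and $\varphi\not\equiv0$,
\begin{equation}\label{grad}
|\nabla P_tu|\leq e^{Kt}P_t|\nabla u|,\qquad
|\nabla P_t\varphi|^2\leq\frac{(P_t\varphi)^2}{b(t)}\log\frac1{P_t\varphi}.
\end{equation}
Every $1$-Lipschitz function $\phi$ is $\nu_{x,t}$-integrable, and
with $\bar\phi=\int\phi\,d\nu_{x,t}$,
\begin{equation}\label{herbst}
\int_Me^{\lambda(\phi-\bar\phi)}d\nu_{x,t}\leq e^{\lambda^2a(t)}
\qquad\text{for all }\lambda\in\mathbb R .
\end{equation}
\end{lemma}

The second inequality in \eqref{grad} follows from the reverse local
logarithmic Sobolev inequality. Inequality \eqref{herbst} follows from
the local logarithmic Sobolev inequality by Herbst's argument.

We also need Davies's integral estimates, which hold on every weighted
manifold \cite{Da}, \cite[Chapter 12]{Gr2}. For bounded $1$-Lipschitz
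$\phi$, for $h\in L^2$, and for bounded sets $B_1,B_2$,
\begin{gather}
\|e^{\lambda\phi}P_t(e^{-\lambda\phi}h)\|_2\leq e^{\lambda^2t}\|h\|_2,\label{dav1}\\
\int_{B_1}P_t1_{B_2}\,d\mu\leq\mu(B_1)^{1/2}\mu(B_2)^{1/2}
\exp\left(-\frac{d^2(B_1,B_2)}{4t}\right).\label{dav2}
\end{gather}

The dimension enters the proof of Theorem \ref{Main} only through the
next lemma. It is the weighted version of Bamler's variance estimate
\cite[Section 3]{Ba}.

\begin{lemma}\label{variance}
Let $L=\Delta_{f,x}+\Delta_{f,y}$ on $M\times M$. In the barrier sense,
\begin{equation}\label{twopoint}
L\,d^2\leq5n+2Kd^2 .
\end{equation}
Consequently, if $Kt\leq1$, then
\begin{equation}\label{var}
\int_M\int_Md^2(y,z)\,d\nu_{x,t}(y)\,d\nu_{x,t}(z)\leq20nt ,
\end{equation}
and $(x,t)$ has a center.
\end{lemma}

\begin{proof}
Near the diagonal $d^2$ is smooth, and on it $Ld^2=4n$. Let $x\neq y$,
and let $\gamma:[0,d]\to M$ be a unit speed minimal geodesic from $x$
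to $y$. Extend $\xi\in T_xM$ and $\zeta\in T_yM$ to parallel fields
along $\gamma$, split them into normal and tangential parts, and put
\[
W(\sigma)=\cos\Big(\frac{\pi\sigma}{2d}\Big)\xi^\perp
+\sin\Big(\frac{\pi\sigma}{2d}\Big)\zeta^\perp
+\Big(1-\frac\sigma d\Big)\xi^\top+\frac\sigma d\,\zeta^\top .
\]
Let $\ell(\exp_x\xi,\exp_y\zeta)$ be the length of the curve
$\sigma\mapsto\exp_{\gamma(\sigma)}W(\sigma)$. Then $\ell$ is smooth
near $(x,y)$ and is an upper barrier for the distance there.

By the first variation formula, $\nabla\ell=(-\gamma'(0),\gamma'(d))$
at $(x,y)$. So $|\nabla\ell|^2=2$, and the first order part of $L\ell$
equals
\[
(f\circ\gamma)'(0)-(f\circ\gamma)'(d)=-\int_0^d\nabla^2f(\gamma',\gamma')\,d\sigma .
\]
By the second variation formula and $\cos^2+\sin^2=1$,
\[
(\Delta_x+\Delta_y)\ell=\frac{(n-1)\pi^2}{4d}-\int_0^d\Ric(\gamma',\gamma')\,d\sigma .
\]
Adding the two identities, we get
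\[
L\ell^2=2d\,L\ell+4\leq\frac{(n-1)\pi^2}{2}+4+2Kd^2\leq5n+2Kd^2 .
\]
This proves \eqref{twopoint}.

It follows that $U=e^{2Kt}d^2+5n\,a(t)$ is a nonnegative supersolution
of $\partial_t-L$ in the barrier sense. By the maximum principle on an
exhaustion of $M\times M$, it dominates the minimal heat semigroup of
$L$ applied to $d^2$. The kernel of that semigroup is the product of
two copies of $H$. Evaluating at $(x,x)$ and using \eqref{ab} gives
\eqref{var}. Hence \eqref{center} holds at some point.
\end{proof}

By the inequalities of Chebyshev and Minkowski, \eqref{center} implies
\begin{equation}\label{cheb}
\nu_{x,t}(\cB(x,t))\geq\frac{29}{49},\qquad
\int_Md^2(y,\cdot)\,d\nu_{x,t}\leq144nt\quad\text{for }y\in\cB(x,t).
\end{equation}

\begin{lemma}\label{expint}
If $Kt\leq1$, $y\in\cB(x,t)$ and $0<\eta<1$, then
\[
\int_M\exp\left(\frac{\eta\,d^2(y,\cdot)}{4a(t)}\right)d\nu_{x,t}\leq e^{74n/(1-\eta)} .
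\]
\end{lemma}

\begin{proof}
Let $\phi=d(y,\cdot)$ and $\theta=\sqrt\eta$. Integrating
\eqref{herbst} in $\lambda$ against the centered Gaussian law of
variance $\theta/(2a(t))$ gives
\[
\int_M\exp\left(\frac{\theta(\phi-\bar\phi)^2}{4a(t)}\right)d\nu_{x,t}\leq(1-\theta)^{-1/2}.
\]
We have $\phi^2\leq\theta^{-1}(\phi-\bar\phi)^2+(1-\theta)^{-1}\bar\phi^2$,
and $\bar\phi^2\leq144n\,a(t)$ by \eqref{cheb}. So the integral in the
lemma is at most
\[
(1-\theta)^{-1/2}e^{36n/(1-\theta)}\leq e^{37n/(1-\theta)}\leq e^{74n/(1-\eta)}.\qedhere
\]
\end{proof}

The next two propositions locate the centers.

\begin{proposition}\label{convex}
Suppose $\Ric\geq0$ and $\nabla^2f\geq0$. Let $c'=-\nabla f(c)$ and
$c(0)=x$. Then $c(t)$ is a center of $(x,t)$ for every $t>0$.
\end{proposition}

\begin{proof}
The curve exists for all $t\geq0$, because $|\nabla f|$ is
nonincreasing along it. For $0\leq\tau\leq t$ put
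$U(y,\tau)=d^2(y,c(t-\tau))+2n\tau$. Let $\gamma:[0,d]\to M$ be a unit
speed minimal geodesic from $y$ to $c(t-\tau)$. The Laplacian
comparison theorem gives, in the barrier sense,
\[
(\partial_\tau-\Delta_f)U\geq2d\big((f\circ\gamma)'(d)-(f\circ\gamma)'(0)\big)\geq0 .
\]
As in Lemma \ref{variance}, it follows that
$P_t(U(\cdot,0))(x)\leq U(x,t)=2nt$.
\end{proof}

In general, a center can move far only by gaining volume.

\begin{proposition}\label{move}
If $Kt\leq1$ and $\rho>0$, then
\begin{equation}\label{moveineq}
\big(d(x,x_t)-\rho-7\sqrt{nt}\big)_+^2\leq2t\log\frac{\cV(x,t)}{V_x(\rho)}+6\rho^2+6t .
\end{equation}
\end{proposition}

\begin{proof}
Let $B=\cB(x,t)$. Apply \eqref{wang} with $q=2$, square it, and
average over $y\in B_x(\rho)$. With \eqref{cheb} and \eqref{dav2},
this gives
\[
\frac14\leq(P_t1_B(x))^2\leq e^{3\rho^2/(2t)}
\left(\frac{\cV(x,t)}{V_x(\rho)}\right)^{1/2}
\exp\left(-\frac{d^2(B,B_x(\rho))}{4t}\right).
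\]
Now take logarithms.
\end{proof}

\begin{remark}
Suppose $K=0$ and $|f|\leq A$. Then $V_x(R)\leq e^{4A}(R/r)^nV_x(r)$
for $R\geq r$; see \cite[Lemma 2.1]{WW1}. Taking $\rho=\sqrt t$ in
\eqref{moveineq} gives $d^2(x,x_t)\leq C(n)(1+A)t$, and shows that
$\cV(x,t)$ is comparable to $V_x(\sqrt t)$. So for bounded $f$,
Theorem \ref{Main} reduces to Gaussian bounds of the classical form,
as in \cite{WW2}.
\end{remark}

\section{Harnack inequality for the $f$-heat equation}\label{sec3}

In this section we compare the heat flow at $(x,t)$ with the heat flow
near the center $x_s$ at the earlier time $t-s$. The distance
$d(x,x_s)$ may be arbitrarily large compared with $\sqrt t$, and it
does not enter the constants.

\begin{proof}[Proof of Theorem \ref{Harnack}]
Let $\tau=t-s$. By the definition of $\eta$, inequality \eqref{wang}
reads
\begin{equation}\label{wang2}
P_\tau u(z)\leq\big(P_\tau(u^q)(y)\big)^{1/q}
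\exp\left(\frac{\eta\,d^2(y,z)}{4a(s)}\right)
\end{equation}
for all $y,z\in M$. Take $y\in\cB(x,s)$ and integrate in $z$ against
$\nu_{x,s}$. The left side becomes $P_tu(x)$, and Lemma \ref{expint}
gives \eqref{H1}.

For \eqref{H2}, exchange $y$ and $z$ in \eqref{wang2} to get
\[
P_\tau(u^q)(z)\geq(P_\tau u(y))^q\exp\left(-\frac{q\eta\,d^2(y,z)}{4a(s)}\right).
\]
Integrate in $z$ against $\nu_{x,s}$. By Jensen's inequality and
\eqref{cheb}, we obtain $P_t(u^q)(x)\geq e^{-36qn}(P_\tau u(y))^q$.
\end{proof}

Raise \eqref{H1} to the power $q$ and average over $y\in\cB(x,s)$.
Since $P_{t-s}$ is a contraction on $L^1$, we obtain a mean value
inequality.

\begin{corollary}\label{mean}
Under the assumptions of Theorem \ref{Harnack},
\[
P_tu(x)\leq e^{74n/(1-\eta)}\,\cV(x,s)^{-1/q}\,\|u\|_q .
\]
\end{corollary}

\section{Gaussian upper and lower bounds of the $f$-heat kernel}\label{sec4}

The upper bound comes from Theorem \ref{Harnack}, with $q$ close to
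$1$, and from \eqref{dav1}. The lower bound comes from an entropy
estimate and \eqref{logwang}.

\begin{proof}[Proof of the upper bound in Theorem \ref{Main}]
Put
\[
\theta=\frac st\leq\frac1{600},\qquad \tau=\frac t2-s\geq0.498\,t,\qquad
q=1+50\theta,\qquad \kappa=\frac q{2-q}\leq1+110\theta .
\]
By \eqref{ab}, we have $a(s)\leq\frac12(q-1)b(\tau)$. So \eqref{H1},
applied at time $t/2$, gives
\begin{equation}\label{up1}
P_{t/2}u(x)\leq e^{148n}\big(P_\tau(u^q)(z)\big)^{1/q}\qquad\text{for }z\in\cB(x,s).
\end{equation}

Let $\phi$ be bounded and $1$-Lipschitz, let $\lambda\in\mathbb R$,
and take $u=e^{-\lambda\phi}h$ with $0\leq h\in C_c(M)$. Then
$u^q=(e^{-\kappa\lambda\phi}h)^{2-q}(h^2)^{q-1}$. H\"older's
inequality for $P_\tau$ yields
\[
e^{2\lambda\phi}\big(P_\tau(u^q)\big)^{2/q}\leq
\Big[\big(e^{\kappa\lambda\phi}P_\tau(e^{-\kappa\lambda\phi}h)\big)^2\Big]^{1/\kappa}
\Big[P_\tau(h^2)\Big]^{1-1/\kappa}.
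\]
We integrate over $M$, and use H\"older's inequality again together
with \eqref{dav1}. This gives
\begin{equation}\label{up2}
\int_Me^{2\lambda\phi}\big(P_\tau(u^q)\big)^{2/q}d\mu\leq e^{2\kappa\lambda^2\tau}\|h\|_2^2 .
\end{equation}

On $\cB(x,s)$ we have
$\lambda\phi\geq\lambda\phi(x_s)-7|\lambda|\sqrt{ns}$. Square
\eqref{up1}, multiply by $e^{2\lambda\phi(z)}$, integrate over
$\cB(x,s)$, and apply \eqref{up2}. Taking the supremum over
$\|h\|_2=1$, we find
\begin{equation}\label{up3}
\|e^{-\lambda\phi}H(x,\cdot,t/2)\|_2\leq\frac{e^{148n}}{\cV(x,s)^{1/2}}
\exp\left(-\lambda\phi(x_s)+7|\lambda|\sqrt{ns}+\frac{\kappa\lambda^2t}2\right).
\end{equation}

Now let $\delta=d(x_s,y_s)$, $\phi=\min\{d(y_s,\cdot),\delta\}$ and
$\lambda\geq0$. Apply \eqref{up3} to $(x,\lambda)$ and to
$(y,-\lambda)$. By the semigroup property and the Cauchy-Schwarz
inequality,
\[
H(x,y,t)\leq\frac{e^{296n}}{\cV(x,s)^{1/2}\cV(y,s)^{1/2}}
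\exp\big(-\lambda\delta+14\lambda\sqrt{ns}+\kappa\lambda^2t\big).
\]
Here $14\lambda\sqrt{ns}\leq49n+\lambda^2s$, and
$\kappa t+s\leq(1+111\theta)t\leq(1+\epsilon/4)t$. The choice
$\lambda=2\delta/((4+\epsilon)t)$ gives the upper bound.
\end{proof}

For the lower bound we use the entropy
\[
E(x,t)=\int_M\log H(x,\cdot,t)\,d\nu_{x,t}.
\]
Since $\int H(x,\cdot,t)\,d\nu_{x,t}=H(x,x,2t)<\infty$, it is well
defined in $[-\infty,\infty)$. By Jensen's inequality,
\begin{equation}\label{jensen}
E(x,t)\leq\log H(x,x,2t).
\end{equation}

\begin{lemma}\label{entropy}
If $\sigma,\tau>0$ and $K(\sigma+\tau)\leq1$, then
\[
E(x,\sigma)\geq-\log\cV(x,\sigma+\tau)-4-\frac{216n\sigma}\tau .
\]
\end{lemma}

\begin{proof}
Let $w=P_\tau1_{\cB(x,\sigma+\tau)}$. Then $0<w\leq1$ and
$\int w\,d\mu\leq\cV(x,\sigma+\tau)$. By \eqref{cheb},
\[
\int_{\cB(x,\sigma)}w\,d\nu_{x,\sigma}\geq\frac{29}{49}-\frac{20}{49}>\frac16 .
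\]
So $w(z_0)\geq1/6$ for some $z_0\in\cB(x,\sigma)$. Inequality
\eqref{wang} with $q=2$ now gives
\[
w(z)\geq\frac1{36}\exp\left(-\frac{d^2(z,z_0)}{2b(\tau)}\right)\qquad\text{for all }z\in M.
\]
By \eqref{cheb} and \eqref{ab}, it follows that
$\int\log w\,d\nu_{x,\sigma}\geq-4-216n\sigma/\tau$. On the other
hand, Jensen's inequality gives
\[
\int_M\log\frac{w}{H(x,\cdot,\sigma)}\,d\nu_{x,\sigma}\leq\log\int_Mw\,d\mu
\leq\log\cV(x,\sigma+\tau).
\]
Subtracting the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Main}]
Let $\tau=t/2-s$ and $\delta=d(x_s,y_s)$ as before. By \eqref{center},
\[
\int_M\int_Md^2(z,z')\,d\nu_{x,s}(z)\,d\nu_{y,s}(z')
\leq(\delta+2\sqrt{20ns})^2\leq2\delta^2+160ns .
\]
Write \eqref{logwang} at time $\tau$ for the pair $(z,z')$, and
integrate against $\nu_{x,s}\otimes\nu_{y,s}$. By Jensen's inequality
and $4b(\tau)\geq0.66\,t$, we obtain
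\[
P_{t/2}(\log u)(x)\leq\log P_{t/2}u(y)+\frac{4\delta^2}t+n .
\]
Apply this to $u_m=\min\{\max\{H(x,\cdot,t/2),1/m\},m\}$. We have
$P_{t/2}u_m(y)\leq H(x,y,t)+1/m$. By Lemma \ref{entropy} and
\eqref{jensen}, $E(x,t/2)$ is finite, so the left side converges to it
as $m\to\infty$. Hence
\[
\log H(x,y,t)\geq E(x,t/2)-\frac{4\delta^2}t-n .
\]
Finally, Lemma \ref{entropy} with both times equal to $t/2$ gives
$E(x,t/2)\geq-\log\cV(x,t)-220n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Diag}]
Apply Corollary \ref{mean} at time $t/2$, with $q=2$ and
$s=(\frac14-\epsilon)t$. Here $\eta=(1-4\epsilon)/(1+4\epsilon)$, so
$1-\eta\geq4\epsilon$. Since $H(x,x,t)=\|H(x,\cdot,t/2)\|_2^2$, the
upper bound follows by duality. The lower bound follows from
\eqref{jensen} and Lemma \ref{entropy} with $\sigma=t/2$ and
$\tau=\epsilon t$.

For sharpness we take $M=\mathbb R$ and use the centers of Proposition
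\ref{convex}. If $f(x)=-x$, then $x_s=x+s$, and
\[
H(0,0,t)=(4\pi t)^{-1/2}e^{-t/4},\qquad \cV(0,s)\geq e^s\quad\text{for }s\geq1 .
\]
So $H(0,0,t)\cV(0,\theta t)\to\infty$ as $t\to\infty$ whenever
$\theta>1/4$. If $f(x)=x^2/2$, then $x_s=e^{-s}x$. For fixed $s$ and
$t$, Mehler's formula and direct integration give, as $x\to\infty$,
\[
\log H(x,x,t)=\frac{x^2}{1+e^t}+O(1),\qquad
\log\cV(x,s)=-\frac{e^{-2s}x^2}2+O(x).
\]
If $\theta<1/2$, fix $t$ so large that $2e^{2\theta t}<1+e^t$. Then
$H(x,x,t)\cV(x,\theta t)\to0$ as $x\to\infty$.
\end{proof}

\section{$L^1_f$-Liouville theorem}\label{sec5}

Liouville and uniqueness theorems in $L^1$ follow once there are
cut-off functions with small Laplacian; see for instance \cite{Gu}.
The usual construction of such functions needs a bound on $\nabla f$.
We build them from the heat flow instead.

\begin{lemma}\label{cutoff}
Suppose that the semigroup is Feller. Let $\varphi\in C_c^\infty(M)$
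with $0\leq\varphi\leq1$ and $\varphi\not\equiv0$. Let $0<t_1<t_2$ and
$\psi(\cdot,t)=P_{t_2-t}\varphi$. Then there are smooth compactly
supported functions $\psi_j\geq0$ on $M\times[0,t_1]$, and a constant
$c$, such that $\psi_j\uparrow\psi$ and
\[
(\partial_t+\Delta_f)\psi_j\leq\frac cj\,\psi .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$
and $\chi=0$ on $[2,\infty)$. For $0\leq\xi\leq1$ set
\[
\Phi_j(\xi)=\int_0^\xi\chi\Big(\frac1j\log\log\frac e\zeta\Big)d\zeta .
\]
Then $\Phi_j$ vanishes near $0$, $\Phi_j(\xi)\uparrow\xi$, and
\[
0\leq\Phi_j''(\xi)\leq\frac{\|\chi'\|_\infty}{j\,\xi\log(e/\xi)} .
\]
Put $\psi_j=\Phi_j(\psi)$. The map $t\mapsto P_t\varphi$ is Lipschitz
with values in $C_0(M)$. So $\psi$ tends to zero at infinity uniformly
for $t\in[0,t_1]$, and $\psi_j$ has compact support. Since
$(\partial_t+\Delta_f)\psi=0$, inequality \eqref{grad} gives
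\[
(\partial_t+\Delta_f)\psi_j=\Phi_j''(\psi)|\nabla\psi|^2
\leq\frac{\|\chi'\|_\infty}{j\,b(t_2-t_1)}\,\psi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
$(1)\Leftrightarrow(2)$. Let $(F_t)$ be the statement that
$P_t\varphi\in C_0(M)$ for all $\varphi\in C_c(M)$. If $Kt\leq1$, then
$\nu_{x,t}$ gives mass at least $1/2$ to $\cB(x,t)$, and mass at most
$20nt/R^2$ to the complement of $B_{x_t}(R)$. So $(F_t)$ holds if and
only if $x_t\to\infty$ as $x\to\infty$.

Suppose that $(F_t)$ holds for one $t$. For $s<t$ and
$0\leq\varphi\in C_c(M)$, there is $c>0$ with
$P_{t-s}\varphi\geq c\varphi$. Thus $P_s\varphi\leq c^{-1}P_t\varphi$,
and $(F_s)$ holds. By density, $P_s$ preserves $C_0(M)$ for $s\leq t$.
The semigroup property extends this to all times.

$(2)\Rightarrow(4),(5)$. Let $u$ be as in (4) or (5), and let
$0<t_0<t_1<t_2<T$. Testing with the functions of Lemma \ref{cutoff}
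gives
\begin{equation}\label{test}
\int_Mu\psi_j\,d\mu\Big|_{t=t_1}\leq\int_Mu\psi_j\,d\mu\Big|_{t=t_0}
+\frac cj\int_0^{t_1}\!\!\int_Mu\psi\,d\mu\,dt .
\end{equation}
The double integral is finite. In case (4) this holds because
$\psi\leq1$. In case (5), minimality of the heat kernel gives
$P_{t_2-t}(u(\cdot,t))\leq u(\cdot,t_2)$, and so
$\int u\psi\,d\mu\leq\int u(\cdot,t_2)\varphi\,d\mu$ at each time. Let
$t_0\to0$ and then $j\to\infty$. Since $\psi>0$, we conclude that
$u(\cdot,t_1)=0$.

$(2)\Rightarrow(3)$. Let $h\geq0$ be $f$-subharmonic and integrable.
Then \eqref{test} holds with $u=h$ and $t_0=0$. Letting $j\to\infty$
and then $t_1\to t_2$, we get
$\int h\varphi\,d\mu\leq\int hP_{t_2}\varphi\,d\mu$ for every
$\varphi$. Thus $h\leq P_{t_2}h$ almost everywhere. Since
$\|P_{t_2}h\|_1\leq\|h\|_1$, equality holds. As $H>0$, either $h$
vanishes identically or it is positive almost everywhere. The same
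applies to $(h-\alpha)_+$ for every $\alpha>0$. So the continuous
function $h$ is constant.

Finally, suppose that (2) fails. Then there are $T>0$,
$0\leq\varphi\in C_c(M)$ and points $z_j\to\infty$ with
$P_T\varphi(z_j)\geq1$. Let $u_j(y,t)=H(z_j,y,t)$ for $t>0$, and
$u_j=0$ for $t\leq0$. This is a smooth solution on
$(M\setminus\{z_j\})\times\mathbb R$, with $\|u_j(\cdot,t)\|_1\leq1$.
By interior estimates, a subsequence converges locally smoothly to a
solution $u\geq0$ on $M\times\mathbb R$. It satisfies
\[
u=0\ \text{ for }t\leq0,\qquad\|u(\cdot,t)\|_1\leq1,\qquad
\int_Mu(\cdot,T)\varphi\,d\mu\geq1 .
\]
So (5) fails. The function $\int_0^tu(\cdot,s)\,ds$ is a nonzero
solution with $L^1$-norm at most $t$, so (4) fails. The function
$h=\int_0^\infty e^{-t}u(\cdot,t)\,dt$ is nonnegative, nonzero and
integrable, and it satisfies $\Delta_fh=h$ in the sense of
distributions. It is therefore smooth, $f$-subharmonic and
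nonconstant. So (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LiouCor}]
Assume the volume bound, and fix $t$ with $Kt\leq1$ and $2ct<1$.
Suppose that $x_t$ stays bounded along a sequence with
$r=d(o,x)\to\infty$. Then \eqref{moveineq} with $\rho=1$ gives
$r^2\leq2ctr^2+O(r)$, which is impossible. So (1) holds.

Now let $\Ric\geq0$ and $\nabla^2f\geq0$, and let $x_t$ be the flow of
$-\nabla f$. If $\nabla f$ is complete, then $x\mapsto x_t$ is a
diffeomorphism, and (1) holds. Otherwise some flow line
$\gamma:(0,\infty)\to M$ of $-\nabla f$ leaves every compact set as
its parameter tends to $0$. Then $x=\gamma(\sigma)\to\infty$ as
$\sigma\to0$, while $x_t\to\gamma(t)$. So (1) fails.
\end{proof}

\section{Eigenvalue estimate}\label{sec6}

In this section $C$ denotes absolute constants. We first show that a
function of small energy must have a definite part of its mass on the
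doubling set $G_r$.

\begin{lemma}\label{mass}
Let $r>0$ with $Kr^2\leq1$, and put $t=r^2/(324n)$. For all
$u\in C_c^\infty(M)$,
\[
\frac12\|u\|_2^2\leq2t\|\nabla u\|_2^2+D\int_{G_r}u^2\,d\mu .
\]
\end{lemma}

\begin{proof}
For $z\in M$ we have
\[
(P_tu(z))^2\leq\int_M\int_M|u(x)||u(y)|\,d\nu_{z,t}(x)\,d\nu_{z,t}(y).
\]
By \eqref{var}, the set $\{d(x,y)\geq r\}$ has
$\nu_{z,t}\otimes\nu_{z,t}$-measure at most $20/324<1/16$. By the
Cauchy-Schwarz inequality, it contributes at most $\frac14P_t(u^2)(z)$.
Integrating in $z$, we get
\[
\|P_tu\|_2^2\leq\frac14\|u\|_2^2+
\iint_{d(x,y)<r}|u(x)||u(y)|H(x,y,2t)\,d\mu(x)\,d\mu(y).
\]
Since $H(x,y,2t)^2\leq H(x,x,2t)H(y,y,2t)$, the last integral is at
most
\[
\int_Mu^2(x)H(x,x,2t)V_x(r)\,d\mu(x).
\]

Next square \eqref{wang} with $q=2$ and average over $B_x(2r)$. By
duality,
\[
H(x,x,2t)\leq\frac{e^{6r^2/t}}{V_x(2r)}=\frac{e^{1944n}}{V_x(2r)}\leq\frac D{4V_x(2r)} .
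\]
So $H(x,x,2t)V_x(r)$ is at most $1/4$ outside $G_r$, and at most $D$
on $G_r$. Hence
\[
\|P_tu\|_2^2\leq\frac12\|u\|_2^2+D\int_{G_r}u^2\,d\mu .
\]
The lemma follows, because the spectral theorem gives
$\|u\|_2^2-\|P_tu\|_2^2\leq2t\|\nabla u\|_2^2$.
\end{proof}

\begin{proposition}\label{count}
Let $r>0$ and $k\geq0$.
\begin{enumerate}
\item If $G_r$ contains $k+1$ points at mutual distances at least
$4r$, then $\lambda_k\leq Dr^{-2}$.
\item If it does not, and $Kr^2\leq1$, then
$\lambda_k\geq e^{-Cn}r^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $p_0,\dots,p_k$ be such points. The functions
$\min\{1,(2-d(p_i,\cdot)/r)_+\}$ vanish outside the disjoint balls
$B_{p_i}(2r)$. Their Rayleigh quotients are at most
$r^{-2}V_{p_i}(2r)/V_{p_i}(r)\leq Dr^{-2}$. The min-max principle
gives the claim.

(2) Choose a maximal set of points of $G_r$ at mutual distances at
least $4r$. It has $m\leq k$ elements $p_1,\dots,p_m$, and the balls
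$B_{p_i}(4r)$ cover $G_r$. Let $t=r^2/(324n)$. Every
$(k+1)$-dimensional subspace of $C_c^\infty(M)$ contains a function
$u\neq0$ with $P_tu(p_i)=0$ for all $i$.

Let $x\in G_r$, and join it to some $p_i$ by a geodesic of length less
than $4r$. By \eqref{grad}, and then \eqref{wang} with $q=2$,
\[
(P_tu(x))^2\leq16r^2e^{2Kt}\sup_{B_x(4r)}(P_t|\nabla u|)^2
\leq e^{Cn}r^2P_t(|\nabla u|^2)(x).
\]
Therefore $\int_{G_r}(P_tu)^2d\mu\leq e^{Cn}r^2\|\nabla u\|_2^2$. The
spectral theorem gives $\|u-P_tu\|_2^2\leq t\|\nabla u\|_2^2$, so also
\[
\int_{G_r}u^2\,d\mu\leq e^{Cn}r^2\|\nabla u\|_2^2 .
\]
By Lemma \ref{mass}, $\|u\|_2^2\leq e^{Cn}r^2\|\nabla u\|_2^2$. The
min-max principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Eigen}]
Since $D>2^n$, we have $0<\rho_k\leq\infty$. Part (1) of Proposition
\ref{count} gives $\lambda_k\leq D\rho_k^{-2}$. If $r>\rho_k$, then by
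part (2) either $K>r^{-2}$ or $\lambda_k\geq e^{-Cn}r^{-2}$. In both
cases $\lambda_k+K\geq e^{-Cn}r^{-2}$. Letting $r\downarrow\rho_k$
gives the lower bound, which is trivial if $\rho_k=\infty$.

The spectrum is discrete exactly when $\lambda_k\to\infty$. If some
$G_r$ is unbounded, part (1) gives $\lambda_k\leq Dr^{-2}$ for all
$k$. If every $G_r$ is bounded, then for each small $r$ part (2)
applies to all large $k$. Thus $\lambda_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cheeger}]
Let $p_0,\dots,p_k\in G_r$ be at mutual distances at least $4r$. By
the coarea formula there are radii $r_i\in(r,2r)$ with
\[
\mathrm{Per}_f(B_{p_i}(r_i))\leq\frac{V_{p_i}(2r)}r\leq\frac Dr\,V_{p_i}(r_i).
\]
These balls are disjoint, so $h_k\leq D/r$. Hence $h_k\leq D/\rho_k$,
and the corollary follows from Theorem \ref{Eigen}.
\end{proof}

\end{document}
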